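\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}

\numberwithin{equation}{section}

\begin{document}
\title[A polyhedral space with \(\ell_p\) quotients]
{A simple example of a polyhedral Banach space with \(\ell_p\) quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A Marcinkiewicz norm over an atomic measure is shown to define a polyhedral Banach
space with an unconditional basis which maps onto \(\ell_p\) for all
\(p \in (1,\infty)\), and which embeds in no \(C(K)\) space with \(K\) countable and
compact. This gives a short and elementary proof of a theorem of I. Gasparis.
\end{abstract}
\maketitle

\section{Introduction}
A Banach space is {\em \(c_0\)-saturated} when an isomorphic copy of \(c_0\) can be
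found inside each of its closed infinite-dimensional subspaces. The classical examples,
due to A. Pe{\l}czy\'nski and Z. Semadeni \cite{ps}, are the spaces \(C(K)\) with
\(K\) a countable compact metric space. A wider class comes from convex geometry. A
space is {\em polyhedral} when the unit balls of its finite-dimensional subspaces are
all polytopes, and {\em isomorphically polyhedral} when this holds for some equivalent
norm. By a theorem of V. Fonf \cite{f}, a separable space of the latter kind is
\(c_0\)-saturated and its dual is separable.

H. Rosenthal raised the question of whether such a dual must be \(\ell_1\)-saturated.
I. Gasparis \cite[Theorem 1.1]{g1} proved that it need not be. For each
\(p \in (1,\infty)\) he built an isomorphically polyhedral space \(E_p\) which has an
unconditional basis, has \(\ell_p\) as a quotient, and embeds in no \(C(K)\) with \(K\)
countable and compact. The purpose of this note is to give a short proof of his theorem
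by means of a different example. One space will serve for all \(p\), and it will need
no renorming.
\begin{Thm} \label{mainthm}
There is a polyhedral Banach space \(E\) with a \(1\)-unconditional basis such that
\begin{enumerate}
\item \(\ell_p\) is isomorphic to a quotient of \(E\) for every \(p \in (1,\infty)\);
\item if \(K\) is a countable compact metric space, then no subspace of \(C(K)\) is
isomorphic to \(E\).
\end{enumerate}
\end{Thm}
The norm of \(E\) is given by the classical Marcinkiewicz formula
\[\|x\| = \sup_A \frac{1}{\log(1+\mu(A))} \int_A |x| \, d\mu,\]
where \(\mu\) is a measure with infinitely many atoms of each of the masses
\(1, \frac12, \frac14, \dots\). The small atoms are essential: D. Leung \cite{l3} showed
that the Marcinkiewicz spaces over counting measure embed in \(C(\omega^\omega)\).

Several \(c_0\)-saturated spaces with reflexive quotients were known before \cite{g1}.
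P. Casazza, N. Kalton and L. Tzafriri \cite{ckt} found one among the Orlicz function
spaces, and Leung \cite{l1} constructed one with an unconditional basis. Much more
general quotients are obtained by interpolation in \cite{af} and \cite{ar}. In the sequel
\cite{g2}, Gasparis gave another construction of isomorphically polyhedral spaces, in
which the quotient may be any space with a shrinking unconditional basis and a
non-trivial upper estimate. That generalization, and the general non-embedding criterion
\cite[Theorem 1.2]{g1}, are not reproved here.

The closest earlier works are \cite{g1} and \cite{l1}. Indexing the basis by finite
rows, mapping the \(n\)-th row onto the \(n\)-th coordinate of \(\ell_p\), and finding
preimages dominated by indicator functions are devices of \cite{l1} which also appear in
\cite{g1} and \cite{g2}. A weak-type norm is likewise one of the ingredients in
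\cite{l1}. The simplification comes from placing the Marcinkiewicz norm directly on a
weighted index set, where each of the required properties can be checked by hand.

The paper is arranged as follows. Section \ref{S1} defines \(E\) and shows that, on a
given finite-dimensional subspace, the norm is determined by finitely many coordinates.
This is a uniform version of Leung's condition for isomorphic polyhedrality
\cite[Theorem 3]{l2}, and a familiar feature of preduals of Lorentz sequence spaces.
It takes the place of the renorming theorems of Elton and Fonf used in \cite{g1}.

Section \ref{S2} treats the quotient maps. As in \cite{g1} and \cite{g2}, a vector is
split according to the size of its coordinates. Here this reduces to the standard
integration over level sets.

Section \ref{S3} proves (2). From \cite{g1} we take the passage to moduli in \(C(K)\),
the diagonal argument along an enumeration of \(K\) (attributed there to Fonf), and the
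idea of spreading mass thinly over many rows. In \cite{g1} the spreading rests on the
transfinite Schreier families, a dichotomy theorem for them, and probability measures
which are small on their members. We replace all three by one application of Mazur's
theorem, in the spirit of Pt\'ak's lemma on convex means \cite{p}.

\section{Preliminaries}
Scalars are real, and unexplained terminology follows \cite{lt}. The indicator function
of a set \(A\) is \(\chi_A\), and \(c_{00}(\Gamma)\) is the space of finitely supported
functions on \(\Gamma\). We write \((z_n)_{n \geq 1}\) for the unit vector basis of
\(\ell_p\) or \(c_0\).

Two textbook facts about weak convergence will be needed. The first is Mazur's theorem:
a weakly null sequence in a Banach space has convex combinations of arbitrarily small
norm. The second is that, for \(K\) compact, a bounded sequence in \(C(K)\) which tends
to zero pointwise is weakly null.

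Throughout, we put
\[\phi(t) = \log(1+t) \quad (t \geq 0), \qquad
\psi(t) = t/\phi(t) \quad (t>0), \qquad \psi(0)=0.\]
Since \(\phi\) is concave and \(\phi(0)=0\), the function \(\psi\) is increasing. We
have \(\psi(3) \leq 3\), while \(\psi(t) \to \infty\) and \(\psi(t)/t \to 0\) as
\(t \to \infty\). Also,
\begin{equation} \label{E1}
\phi(t) \leq t^\theta/\theta \qquad (t \geq 0, \ 0 < \theta \leq 1),
\end{equation}
because \(\theta\phi(t) = \log((1+t)^\theta) \leq \log(1+t^\theta) \leq t^\theta\).

\section{The construction of \(E\)} \label{S1}
For \(n \geq 1\) consider the row \(F_n = \{(n,k) : k = 0,1,\dots,n\}\), and let
\(\Gamma = \bigcup_n F_n\). Let \(\mu\) be the measure on \(\Gamma\) which gives the
point \((n,k)\) mass \(2^{-k}\). Thus \(\mu(F_n) \leq 2\) for all \(n\). We abbreviate
\(\mu(\{\gamma\})\) to \(\mu(\gamma)\) and \(\chi_{\{\gamma\}}\) to \(e_\gamma\).
\begin{Def}
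\(E\) is the completion of \(c_{00}(\Gamma)\) under the norm
\begin{equation} \label{E2}
\|x\| = \sup \biggl\{ \frac{1}{\phi(\mu(A))} \int_A |x| \, d\mu \, : \,
A \subset \Gamma \text{ finite and non-empty} \biggr\}.
\end{equation}
\end{Def}
Clearly \(|x| \leq |y|\) implies \(\|x\| \leq \|y\|\). Hence \((e_\gamma)\), in any
enumeration, is a \(1\)-unconditional basis of \(E\). We identify each vector of \(E\)
with its coefficient function, and \eqref{E2} then holds on all of \(E\) by continuity.

In \eqref{E2} it suffices to consider subsets of the support of \(x\). As \(\psi\) is
increasing, it follows that
\begin{equation} \label{E3}
\|\chi_A\| = \psi(\mu(A)) \quad \text{for every finite } A \subset \Gamma.
\end{equation}
Taking singletons in \eqref{E2} and using \(\phi(t) \leq t\), we also get
\begin{equation} \label{E4}
|x(\gamma)| \leq \|x\| \qquad (x \in E, \ \gamma \in \Gamma).
\end{equation}

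\begin{Prop} \label{P1}
\(E\) is polyhedral.
\end{Prop}
\begin{proof}
Let \(Y\) be a non-zero finite-dimensional subspace of \(E\). For finite
\(S \subset \Gamma\) put \(P_S x = \chi_S x\). These contractions tend strongly to the
identity as \(S\) increases to \(\Gamma\), and therefore uniformly on the compact unit
sphere of \(Y\). So we can choose, in this order, a finite non-empty set \(R\), a number
\(L>0\), and a finite non-empty set \(S\) such that for all norm-one \(y \in Y\),
\[\|y - P_R y\| \leq \frac14, \qquad \phi(L) = 4\phi(\mu(R)), \qquad
\|y - P_S y\| \leq \frac{1}{2(1+L)}.\]
Fix such a \(y\) and let \(c = \max\{\frac12, \|P_S y\|\}\). We claim that
\(\int_A |y| \, d\mu \leq c\,\phi(\mu(A))\) for every finite \(A \subset \Gamma\).

If \(\mu(A) \geq L\), then
\begin{align*}
\int_A |y| \, d\mu &\leq \int_R |y| \, d\mu + \int_A |y - P_R y| \, d\mu \\
&\leq \phi(\mu(R)) + \tfrac14 \phi(\mu(A)) \leq \tfrac12 \phi(\mu(A)).
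\end{align*}
If \(\mu(A) < L\), put \(B = A \cap S\). By \eqref{E4}, \(|y| \leq 1/(2(1+L))\) outside
\(S\). Since \(\phi' \geq 1/(1+L)\) on \([0,L]\), we obtain
\begin{align*}
\int_A |y| \, d\mu &\leq c\,\phi(\mu(B)) + \frac{\mu(A) - \mu(B)}{2(1+L)} \\
&\leq c\,\phi(\mu(B)) + \tfrac12 \bigl( \phi(\mu(A)) - \phi(\mu(B)) \bigr)
\leq c\,\phi(\mu(A)).
\end{align*}
The claim is proved. It gives \(1 = \|y\| \leq c\), and so \(\|P_S y\| = 1\).

Thus \(\|y\| = \|P_S y\|\) for all \(y \in Y\). The unit ball of \(Y\) is therefore
defined by the finitely many linear inequalities
\[\sum_{\gamma \in A} \pm \mu(\gamma) y(\gamma) \leq \phi(\mu(A)), \qquad A \subset S.\]
Being bounded, it is a polytope.
\end{proof}

The following rounding lemma will be used in both of the remaining sections.
\begin{Lem} \label{L1}
Let \(I\) be a finite set of positive integers and let \(t_n \in [0,1]\) for
\(n \in I\). There are points \(\gamma_n \in F_n\) with \(\mu(\gamma_n) \geq t_n\), for
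\(n \in I\), such that
\[\biggl\| \sum_{n \in J} e_{\gamma_n} \biggr\| \leq 3 \quad \text{whenever }
J \subset I \text{ and } \sum_{n \in J} t_n \leq 1.\]
\end{Lem}
\begin{proof}
Take \(\gamma_n = (n,k)\), where \(k \in \{0,\dots,n\}\) is largest with
\(2^{-k} \geq t_n\). Either \(k=n\) or \(2^{-k} < 2t_n\), so
\(\mu(\gamma_n) \leq 2t_n + 2^{-n}\). If \(\sum_{n \in J} t_n \leq 1\), then
\(\{\gamma_n : n \in J\}\) has measure at most \(3\), and \eqref{E3} applies.
\end{proof}

\section{\(E\) maps onto \(\ell_p\), \(p>1\)} \label{S2}
Fix \(p \in (1,\infty)\) and define a linear map
\(Q \colon c_{00}(\Gamma) \to \ell_p\) by
\[Q e_\gamma = \mu(\gamma)^{1/p} z_n \qquad (\gamma \in F_n).\]
\begin{Thm} \label{T2}
\(Q\) extends to a bounded operator from \(E\) onto \(\ell_p\).
\end{Thm}
We first estimate \(Q\) on indicator functions. Let \(C = \sum_{k \geq 0} 2^{-k/p}\).
\begin{Lem} \label{L2}
\(\|Q\chi_A\|_p \leq C \mu(A)^{1/p}\) for every finite \(A \subset \Gamma\).
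\end{Lem}
\begin{proof}
Suppose that \(A\) meets \(F_n\), and let \(k\) be least with \((n,k) \in A\). The
\(n\)-th coordinate of \(Q\chi_A\) is at most
\(C 2^{-k/p} \leq C\mu(A \cap F_n)^{1/p}\). Raise this to the power \(p\) and sum over
\(n\).
\end{proof}
\begin{proof}[Proof of Theorem \ref{T2}.]
Choose \(\theta \in (0,1)\) with \(r = p(1-\theta) > 1\). Let \(x \in c_{00}(\Gamma)\)
satisfy \(\|x\| \leq 1\), and put \(A_t = \{\gamma : |x(\gamma)| > t\}\) for \(t>0\).
By \eqref{E2} and \eqref{E1},
\[t\mu(A_t) \leq \phi(\mu(A_t)) \leq \mu(A_t)^\theta/\theta,
\quad \text{whence} \quad \mu(A_t)^{1/p} \leq (\theta t)^{-1/r}.\]
By \eqref{E4}, \(|x| = \int_0^1 \chi_{A_t} \, dt\). Since \(Q\) is positive,
Lemma \ref{L2} yields
\[\|Qx\|_p \leq \bigl\| Q|x| \bigr\|_p \leq \int_0^1 \|Q\chi_{A_t}\|_p \, dt
\leq C \int_0^1 (\theta t)^{-1/r} \, dt.\]
The last integral is finite and independent of \(x\), so \(Q\) extends boundedly to
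\(E\).

Next let \(a = \sum_{n \in I} a_n z_n\), with \(I\) finite and \(\|a\|_p \leq 1\).
Apply Lemma \ref{L1} to \(t_n = |a_n|^p\), and set
\[x = \sum_{n \in I} a_n \mu(\gamma_n)^{-1/p} e_{\gamma_n}.\]
Then \(Qx = a\). The coefficients of \(x\) have modulus at most \(1\), so
\(\|x\| \leq 3\). Hence every finitely supported \(a \in \ell_p\) has a preimage of norm
at most \(3\|a\|_p\). An arbitrary element of \(\ell_p\) is the sum of an absolutely
convergent series of finitely supported vectors, and lifting the series term by term
shows that \(Q\) is onto.
\end{proof}

\section{\(E\) does not embed in \(C(K)\), \(K\) countable} \label{S3}
By \eqref{E3}, sets of large measure have indicator functions of large norm. We show
that an operator into \(C(K)\) cannot keep all of these large.
\begin{Thm} \label{T3}
Let \(K\) be a countable compact metric space, and let \(T \colon E \to C(K)\) be a
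linear operator with \(\|T\| \leq 1\). For every \(N>0\) there is a finite set
\(A \subset \Gamma\) with \(\mu(A) \geq N\) and \(\|T\chi_A\| \leq 4\).
\end{Thm}
The set \(A\) will take at most one point from each row. The masses of these points come
from the next lemma.
\begin{Lem} \label{L3}
Let \(K\) be compact, let \((h_j)\) be a bounded sequence in \(C(K)\) tending to zero
pointwise, and let \(N>0\). There are \(t_1, \dots, t_m \in [0,1]\) with
\(\sum_{j \leq m} t_j = N\) and \(\|\sum_{j \leq m} t_j h_j\| \leq 1\).
\end{Lem}
\begin{proof}
The pairs \((h_j, z_j)\) form a weakly null sequence in \(C(K) \oplus_\infty c_0\). By
Mazur's theorem, some convex combination \(\sum_{j \leq m} c_j (h_j, z_j)\) has norm at
most \(1/N\). Take \(t_j = Nc_j\).
\end{proof}
\begin{proof}[Proof of Theorem \ref{T3}.]
For \(s \in K\) and finite \(B \subset \Gamma\), a suitable choice of signs gives
\begin{equation} \label{E5}
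\sum_{\gamma \in B} |(Te_\gamma)(s)|
= T\biggl( \sum_{\gamma \in B} \pm e_\gamma \biggr)(s) \leq \|\chi_B\|.
\end{equation}
Put \(g_n = \sum_{\gamma \in F_n} |Te_\gamma| \in C(K)\). The union of any \(d\) rows has
measure at most \(2d\). So, by \eqref{E5} and \eqref{E3}, the sum of any \(d\) terms of
the sequence \((g_n(s))_n\) is at most \(\psi(2d)\). Since \(\psi(2d)/d \to 0\), it
follows that \(g_n(s) \to 0\) for every \(s \in K\).

Write \(K = \{s_1, s_2, \dots\}\), allowing repetitions, and choose
\(n_1 < n_2 < \cdots\) so that \(g_{n_j}(s_i) \leq 4^{-j}\) for all \(i \leq j\). The
continuous functions
\[h_j = \min\{1, \, 2^j g_{n_j}\}\]
take values in \([0,1]\) and tend to zero pointwise. Let \(t_1, \dots, t_m\) be given by
Lemma \ref{L3}. Apply Lemma \ref{L1} to these numbers and the rows
\(F_{n_1}, \dots, F_{n_m}\), and denote the resulting points by
\(\gamma_j \in F_{n_j}\). The set \(A = \{\gamma_1, \dots, \gamma_m\}\) satisfies
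\(\mu(A) \geq \sum_j t_j = N\).

Now fix \(s \in K\), and let \(J = \{j \leq m : h_j(s) = 1\}\). Then
\(\sum_{j \in J} t_j \leq \sum_{j \leq m} t_j h_j(s) \leq 1\). Hence, by \eqref{E5} and
Lemma \ref{L1},
\[\sum_{j \in J} |(Te_{\gamma_j})(s)| \leq
\biggl\| \sum_{j \in J} e_{\gamma_j} \biggr\| \leq 3.\]
For the remaining \(j \leq m\) we have
\(|(Te_{\gamma_j})(s)| \leq g_{n_j}(s) < 2^{-j}\). Therefore
\(|(T\chi_A)(s)| \leq 3 + \sum_{j \geq 1} 2^{-j} = 4\).
\end{proof}
\begin{Cor} \label{C1}
If \(K\) is a countable compact metric space, then no bounded operator
\(T \colon E \to C(K)\) is bounded below.
\end{Cor}
\begin{proof}
We may assume that \(\|T\| \leq 1\). The sets \(A\) of Theorem \ref{T3} satisfy
\(\|T\chi_A\| \leq 4\), whereas \(\|\chi_A\| \geq \psi(N) \to \infty\) as
\(N \to \infty\).
\end{proof}
\begin{proof}[Proof of Theorem \ref{mainthm}.]
The basis \((e_\gamma)\) of \(E\) is \(1\)-unconditional, and \(E\) is polyhedral by
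Proposition \ref{P1}. Assertion (1) follows from Theorem \ref{T2}, and assertion (2)
from Corollary \ref{C1}.
\end{proof}

\end{document}
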